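# Posterior contraction under misspecification and heteroscedasticity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seizilles and Siebel (2026) showed that, in nonlinear regression with heteroscedastic Gaussian errors, a posterior computed from proxy variances and an approximate forward map contracts at the rate of the correctly specified problem. We give a short proof of their theorem. Apart from classical facts on Gaussian priors, it uses the Gaussian moment generating function, one union bound, and the inequalities of Jensen, Markov and Chebyshev. It needs no auxiliary estimator, chaining, change of measure or slicing. The argument also works under weaker hypotheses. The error in the forward map may be as large as the contraction rate, rather than its square, and no growth or smallness condition is required.

## 1 Introduction

### 1.1 Surrogate likelihoods in nonlinear inverse problems

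In many experiments an unknown function $\theta$ is seen only through the output $\mathcal G(\theta)$ of a nonlinear model, such as the solution of a partial differential equation. The measurements take the form
$$Y_i=\mathcal G(\theta)(Z_i)+\varepsilon_i,\qquad i=1,\dots,N,$$
with design points $Z_i$ and independent Gaussian errors of variances $\sigma_i^2$. When $\mathcal G$ and the variances are known, posterior contraction for Gaussian process priors is well developed; see Monard, Nickl and Paternain (2021) and Nickl (2023).

A computation usually has access only to an approximation $\widetilde{\mathcal G}$ of $\mathcal G$ and to proxies $s_i^2$ for the variances. It therefore targets the *surrogate posterior*
$$d\widetilde\Pi_N(\theta\mid D_N)\propto e^{\tilde\ell_N(\theta)}\,d\Pi_N(\theta),\qquad \tilde\ell_N(\theta)=-\frac12\sum_{i\le N}s_i^{-2}\,|Y_i-\widetilde{\mathcal G}(\theta)(Z_i)|^2, \tag{1.1}$$
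where $\Pi_N$ is the prior and $D_N$ denotes the data. The question is whether (1.1) still concentrates around the true parameter $\theta_0$ at the usual rate $\delta_N$.

### 1.2 Prior works and contributions

The classical route to contraction rates combines prior mass bounds with tests built from a covering of the model (Ghosal, Ghosh and van der Vaart, 2000; Ghosal and van der Vaart, 2007). Kleijn and van der Vaart (2006) extended it to misspecified models, including regression over uniformly bounded classes. Zhang (2006) and Walker, Lijoi and Prünster (2007) work directly with partitions instead of tests. If the likelihood is raised to a power below one, no covering is needed (Walker and Hjort, 2001; Zhang, 2006; Bhattacharya, Pati and Yang, 2019). Recent related work treats dependent errors by estimator-based tests (Jambhale, 2026) and Gibbs posteriors under abstract deviation conditions (Mildner, 2026).

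For (1.1) with unbounded forward maps, the question was answered by Seizilles and Siebel (2026, Theorem 3.12), cited below as [SS]. We know of no other proof of that theorem. They construct tests from a penalised least squares estimator, whose concentration they prove by peeling, two entropy integrals and generic chaining for non-identically distributed data. Two change of measure estimates, one obtained by slicing the parameter space, then connect the surrogate likelihood to the true one.

The contribution of this paper is a proof that needs none of these steps. We normalise the surrogate likelihood at the true regression function $\mathcal G(\theta_0)$, and take all expectations under the true law of the data. Two observations then suffice.

1. *Outside the regularisation set.* Since $\tilde\ell_N\le0$, lowering the exponent of the likelihood from $1$ to $1-O(\delta_N^2)$ costs at most a factor $e^{O(N\delta_N^2)}$, uniformly in $\theta$. The resulting ratio has expectation at most one, however fast $\widetilde{\mathcal G}$ grows.
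2. *Inside the regularisation set.* The noise has to be controlled only at the points of one finite net. The remainder is integrated against the prior, so it is enough to bound its exponential moment for each fixed $\theta$.

The ingredients have a history. The first step ends with the basic inequality for fractional posteriors. The union bound in the second is the finite-class bound for offset processes, as in Liang, Rakhlin and Sridharan (2015), and it plays the part of the classical tests. The lower bound on the normalising constant follows Ghosal, Ghosh and van der Vaart (2000, Lemma 8.1), as does that of [SS]. The prior estimates follow van der Vaart and van Zanten (2008) and Nickl (2023, Theorem 2.2.2). No result of [SS] is used.

**Outline of the paper.** Section 2 fixes the setting. Section 3 states three preliminary bounds and the contraction theorem, and Section 4 gives two examples. The proofs are in Section 5. Appendix A derives the standard prior estimates, and Appendix B shows that the constants in the formulation of [SS] exist.

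## 2 Setting

### 2.1 Notation and function spaces

Let $\mathcal M$ be a bounded smooth domain in $\mathbb R^d$ or the torus $\mathbb T^d$, and let $V=\mathbb R^{d_V}$ and $W=\mathbb R^{d_W}$. We write $L^2$ and $H^s$ for the Lebesgue and Sobolev spaces of $W$-valued functions on $\mathcal M$. For a fixed $\kappa\ge0$, the norm of the dual space $(H^\kappa)^*$ is $\|\cdot\|_*$. The closed ball of radius $M$ in a normed space $E$ is $E(M)$.

Let $(\mathcal Z,\zeta)$ be a probability space. For $h:\mathcal Z\to V$, we write $\|h\|_2$ for the $L^2(\zeta)$ norm and $\|h\|_\infty$ for the supremum norm.

Constants never depend on $N$, and inequalities are asserted for $N$ large enough. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

### 2.2 Observation model and surrogate posterior

The parameter space is a linear space $\Theta\subseteq L^2$. The maps $\mathcal G,\widetilde{\mathcal G}:\Theta\to L^2_\zeta(\mathcal Z,V)$ are jointly measurable in $(\theta,z)$. The data $D_N=(Y_i,Z_i)_{i\le N}$ satisfy
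$$Y_i=\mathcal G(\theta_0)(Z_i)+\varepsilon_i,\qquad Z_i\sim\zeta,\qquad \varepsilon_i\sim\mathcal N(0,\sigma_i^2\,\mathrm{Id}_V),$$
where all $Z_i$ and $\varepsilon_i$ are independent. We write $\mathbb P=\mathbb P^N_{\theta_0}$ for their law and $\mathbb E$ for its expectation, and set
$$d_{\mathcal G}(\theta,\theta_0)=\|\mathcal G(\theta)-\mathcal G(\theta_0)\|_2 .$$
The surrogate posterior is (1.1). The map $\widetilde{\mathcal G}$ and the numbers $s_i,\sigma_i$ are non-random and may depend on $N$.

### 2.3 Conditions on the forward map and the prior

Let $\mathscr R\subseteq\Theta$ be a separable normed space, continuously embedded in $L^2$.

**Condition 2.1 (Forward regularity).** We have $\|\mathcal G(\theta_0)\|_\infty<\infty$, and for every $M>0$,
$$\|\mathcal G(\theta_1)-\mathcal G(\theta_2)\|_2\le C(M)\|\theta_1-\theta_2\|_*\qquad\text{for all }\theta_1,\theta_2\in\mathscr R(M).$$

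**Condition 2.2 (Base prior).** $\Pi'$ is a centred Gaussian Borel probability measure on $\mathscr R$. Its reproducing kernel Hilbert space (RKHS) $\mathscr H$ contains $\theta_0$. It embeds continuously in $\mathscr R$ and in $H^\alpha$, where $\alpha>0$ and $\alpha+\kappa>d/2$.

Set
$$\delta_N=N^{-\frac{\alpha+\kappa}{2\alpha+2\kappa+d}},\qquad r_N=N\delta_N^2,\qquad p=\frac d{\alpha+\kappa}<2,$$
so that $r_N=\delta_N^{-p}\to\infty$. The prior $\Pi_N$ is the law of $\theta'/\sqrt{r_N}$ for $\theta'\sim\Pi'$. The *regularisation sets* are
$$\Theta_N(M)=\{\theta\in\mathscr R(M):\ \theta=\theta_1+\theta_2,\ \|\theta_1\|_*\le M\delta_N,\ \|\theta_2\|_{\mathscr H}\le M\}.$$

## 3 Posterior contraction for misspecified models

Conditions 2.1 and 2.2 and the following two conditions are in force from now on.

**Condition 3.1 (Noise misspecification).** There are constants $s_0,s_\infty>0$ and $C_{\rm var}\ge0$ such that, for all $i\le N$,
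$$s_0^2\le s_i^2\le s_\infty^2,\qquad \sigma_i^2\le(1+C_{\rm var}\delta_N^2)\,s_i^2 .$$

**Condition 3.2 (Model misspecification).** For every $M>0$ and all $\theta\in\mathscr R(M)$,
$$\|\widetilde{\mathcal G}(\theta)\|_\infty\le C(M),\qquad \|\widetilde{\mathcal G}(\theta)-\mathcal G(\theta)\|_2\le C(M)\,\delta_N .$$

**Remark 3.3 (The hypotheses of [SS]).** The hypotheses of [SS] include Conditions 2.1 and 2.2, with $\alpha>d$, and fixed positive upper and lower bounds on the variances and their proxies. They also include the following, with $C_{\rm model}$ and $C_{\rm noise}$ sufficiently small.

- **[MM]** For some $\gamma_B\le2$, $\|\widetilde{\mathcal G}(\theta)\|_\infty\le C(1+\|\theta\|_{\mathscr R}^{\gamma_B})$ on $\mathscr R$. Moreover, $\|\widetilde{\mathcal G}(\theta)-\mathcal G(\theta)\|_\infty\le c(M)C_{\rm model}\delta_N^2$ on $\mathscr R(M)$.
- **[NM]** Either (a) $s_i^2>\sigma_i^2$ for all $i$ and $\max_i|1-\sigma_i^2/s_i^2|\to0$, or (b) $\max_i|1-\sigma_i^2/s_i^2|\le C_{\rm noise}\delta_N^2$ and $\gamma_B\le1$.

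These imply Conditions 3.1 and 3.2. The remaining hypotheses of [SS], such as the Lipschitz condition on $\mathcal G$ in supremum norm, are not needed.

### 3.1 Preliminary results

For measurable $h:\mathcal Z\to V$, define
$$\xi(h)=\sum_{i\le N}s_i^{-2}\langle\varepsilon_i,h(Z_i)\rangle,\qquad Q(h)=\sum_{i\le N}s_i^{-2}|h(Z_i)|^2,\qquad L(h)=\xi(h)-\tfrac12Q(h).$$
Put $h_\theta=\widetilde{\mathcal G}(\theta)-\mathcal G(\theta_0)$ and $S=\sum_{i\le N}s_i^{-2}|\varepsilon_i|^2$. Expanding the square in (1.1) gives
$$\tilde\ell_N(\theta)=L(h_\theta)-\tfrac12S. \tag{3.1}$$
Hence
$$\widetilde\Pi_N(B\mid D_N)=\frac{I_N(B)}{I_N(\Theta)},\qquad\text{where}\quad I_N(B)=\int_Be^{L(h_\theta)}\,d\Pi_N(\theta).$$
Given $Z=(Z_i)_{i\le N}$, the variable $\xi(h)$ is centred Gaussian with variance $\sum_i\sigma_i^2s_i^{-4}|h(Z_i)|^2$. Therefore
$$\mathbb E\big[e^{\xi(h)-\frac\lambda2Q(h)}\mid Z\big]\le1\qquad\text{whenever }\lambda\ge\max_i\sigma_i^2/s_i^2. \tag{3.2}$$
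By Condition 3.1, both $\lambda=1+C_{\rm var}\delta_N^2$ and $\lambda=2$ are admissible.

The prior enters through the following standard lemma, proved in Appendix A.

**Lemma 3.4 (Prior estimates).**

i) For every $k>0$ there is $A>0$ such that
$$B_N(k)=\{\theta:\|\theta-\theta_0\|_*\le k\delta_N,\ \|\theta-\theta_0\|_{\mathscr R}\le1\}$$
satisfies $\Pi_N(B_N(k))\ge e^{-Ar_N}$.

ii) For every $c>0$, we have $\Pi_N(\Theta_N(M)^c)\le e^{-cr_N}$ for all sufficiently large $M$.

iii) For every $M>0$ there are $C>0$ and measurable maps $\pi=\pi_N:\Theta_N(M)\to\Theta_N(M)$ which take at most $e^{Cr_N}$ values and satisfy $\|\theta-\pi(\theta)\|_*\le C\delta_N$.

The next three propositions bound $I_N$ from below, outside the regularisation set, and inside it.

**Proposition 3.5 (Normalising constant).** Let $B_N$ be sets of positive prior mass on which $\|h_\theta\|_\infty\le U$ and $\|h_\theta\|_2\le k\delta_N$. For every $K>k^2/(2s_0^2)$, w.h.p.
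$$I_N(\Theta)\ge e^{-Kr_N}\,\Pi_N(B_N).$$

**Proposition 3.6 (Domination by the prior).** Let $K_0=2d_VC_{\rm var}+1$. For any non-random measurable functions $\phi_N\ge0$, w.h.p.
$$\int\phi_N(\theta)\,e^{L(h_\theta)}\,d\Pi_N(\theta)\le e^{K_0r_N}\int\phi_N\,d\Pi_N .$$

**Proposition 3.7 (Inside the regularisation set).** For all $M,c>0$ there is $\rho>0$ such that w.h.p.
$$I_N\big(\{\theta\in\Theta_N(M):d_{\mathcal G}(\theta,\theta_0)>\rho\delta_N\}\big)\le e^{-cr_N}.$$

### 3.2 The contraction theorem

**Theorem 3.8 (Posterior contraction).** Grant Conditions 2.1, 2.2, 3.1 and 3.2.

i) For every $b>0$ and every sufficiently large $M$, there is $\rho>0$ such that
$$\mathbb P^N_{\theta_0}\Big(\widetilde\Pi_N\big(\theta\in\Theta_N(M):d_{\mathcal G}(\theta,\theta_0)\le\rho\delta_N\mid D_N\big)\le1-e^{-bN\delta_N^2}\Big)\longrightarrow0. \tag{3.3}$$

ii) Assume also that $\|\widetilde{\mathcal G}(\theta_0)-\mathcal G(\theta_0)\|_\infty=o(\delta_N)$. Let $U,A,M,c_6$ be any constants for which
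$$\Pi_N\big(\theta:\|\widetilde{\mathcal G}(\theta)-\widetilde{\mathcal G}(\theta_0)\|_2\le\delta_N,\ \|\widetilde{\mathcal G}(\theta)\|_\infty\le U\big)\ge e^{-Ar_N}, \tag{3.4}$$
$$\int_{\Theta_N(M)^c}\mathbb E\,e^{\tilde\ell_N(\theta)-\tilde\ell_N(\theta_0)}\,d\Pi_N(\theta)\le e^{-c_6r_N}. \tag{3.5}$$
Then, for this $M$ and every $0<b<c_6-A-s_0^{-2}$, there is $\rho>0$ such that (3.3) holds.

**Remark 3.9.**

i) Part ii) gives Theorem 3.12 of [SS] with its exact range of $b$. Indeed, (3.4) and (3.5) are the inequalities that define $A$ and $c_6$ there, and the extra assumption follows from [MM]. Appendix B checks that, under the hypotheses of [SS], such constants exist with $c_6$ arbitrarily large. Part i) does not depend on that appendix.

ii) The proofs use only $\delta_N\to0$ and $r_N\ge\delta_N^{-p}$. The theorem thus holds for any slower rate $\delta_N\to0$, with the prior rescaled accordingly.

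### 3.3 Contraction for the inverse problem

**Corollary 3.10.** Suppose there is $\tau>0$ such that, for every $M$ and all small $\delta>0$,
$$\theta\in\mathscr R(M),\quad d_{\mathcal G}(\theta,\theta_0)\le\delta\qquad\Longrightarrow\qquad\|\theta-\theta_0\|_{L^2}\le C(M)\delta^\tau .$$
Then (3.3) remains true with $\|\theta-\theta_0\|_{L^2}\le C(M)(\rho\delta_N)^\tau$ in place of $d_{\mathcal G}(\theta,\theta_0)\le\rho\delta_N$. Moreover, the mean $\bar\theta_N$ of the surrogate posterior satisfies $\|\bar\theta_N-\theta_0\|_{L^2}=O_{\mathbb P}(\delta_N^\tau)$.

## 4 Examples

In both examples, Conditions 2.1 and 2.2 hold and $\|\mathcal G(\theta)\|_\infty$ is bounded on each ball of $\mathscr R$.

**Example 4.1 (Noise misspecification).** Suppose only a bound $\sigma_i^2\le\bar\sigma^2$ is known. Take $\widetilde{\mathcal G}=\mathcal G$ and $s_i^2=\bar\sigma^2$ for all $i$. Condition 3.1 holds with $C_{\rm var}=0$, so the rate $\delta_N$ is attained without estimating the variances.

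**Example 4.2 (Model misspecification by truncation).** Let $\mathcal M=\mathbb T^d$ and $\Theta=\mathscr R=H^\beta$ with $\beta>0$, equipped with its Fourier norm. Take $\widetilde{\mathcal G}=\mathcal G\circ P_J$, where $P_J$ keeps the Fourier modes of frequency at most $J$. Then
$$\|P_J\theta\|_{\mathscr R}\le\|\theta\|_{\mathscr R},\qquad\|\theta-P_J\theta\|_*\le CJ^{-(\beta+\kappa)}\|\theta\|_{\mathscr R}.$$
Thus Condition 3.2 holds once $J\ge\delta_N^{-1/(\beta+\kappa)}$.

## 5 Proofs for Section 3

We abbreviate $r=r_N$.

### 5.1 Proof of Proposition 3.5

Let $\nu$ be the prior conditioned on $B_N$. By Jensen's inequality,
$$I_N(\Theta)\ge\Pi_N(B_N)\,e^X,\qquad X=\int L(h_\theta)\,d\nu(\theta).$$
Here $X=\sum_iX_i$, with independent summands
$$X_i=s_i^{-2}\int\Big(\langle\varepsilon_i,h_\theta(Z_i)\rangle-\tfrac12|h_\theta(Z_i)|^2\Big)\,d\nu(\theta).$$
They satisfy $\mathbb EX_i\ge-k^2\delta_N^2/(2s_0^2)$. By Jensen's inequality again,
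$$\mathbb EX_i^2\le s_i^{-4}\big(\sigma_i^2+\tfrac14U^2\big)k^2\delta_N^2\le C\delta_N^2 .$$
So $\mathbb EX\ge-k^2r/(2s_0^2)$ and $\operatorname{Var}X\le Cr$. Chebyshev's inequality gives $\mathbb P(X<-Kr)=O(1/r)$. $\square$

### 5.2 Proof of Proposition 3.6

Let $\lambda=1+C_{\rm var}\delta_N^2$. Since $\tilde\ell_N\le0$, (3.1) gives $L(h_\theta)\le S/2$ for all $\theta$. Hence
$$L(h_\theta)=\lambda^{-1}L(h_\theta)+(1-\lambda^{-1})L(h_\theta)\le\lambda^{-1}L(h_\theta)+\tfrac12C_{\rm var}\delta_N^2\,S .$$
We have $S\le2\sum_i|\varepsilon_i|^2/\sigma_i^2$, and this sum is chi-squared with $d_VN$ degrees of freedom. So w.h.p. $S\le4d_VN$, and then
$$e^{L(h_\theta)}\le e^{2d_VC_{\rm var}r}\,e^{L(h_\theta)/\lambda}\qquad\text{for all }\theta .$$
Applying (3.2) to $h_\theta/\lambda$ gives $\mathbb Ee^{L(h_\theta)/\lambda}\le1$. By Tonelli's theorem and Markov's inequality,
$$\int\phi_N(\theta)\,e^{L(h_\theta)/\lambda}\,d\Pi_N(\theta)\le e^r\int\phi_N\,d\Pi_N$$
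with probability at least $1-e^{-r}$. The last two displays give the claim. $\square$

### 5.3 Proof of Proposition 3.7

Take $\pi$ from Lemma 3.4 iii). By Conditions 2.1 and 3.2 there is $C_1=C_1(M)$ such that $\pi$ takes at most $e^{C_1r}$ values and, for all $\theta\in\Theta_N(M)$,
$$\|h_\theta\|_\infty\le C_1,\qquad\|h_\theta-h_{\pi(\theta)}\|_2\le C_1\delta_N,\qquad\|h_\theta\|_2\ge d_{\mathcal G}(\theta,\theta_0)-C_1\delta_N. \tag{5.1}$$

**Step 1: the net.** Let $E_N$ be the event that
$$\xi(g)-\tfrac18Q(g)\le8(C_1+1)r\qquad\text{for every }g\in\{h_{\pi(\theta)}:\theta\in\Theta_N(M)\}.$$
Applying (3.2) to $g/8$ with $\lambda=2$ gives $\mathbb E\exp\big(\frac18[\xi(g)-\frac18Q(g)]\big)\le1$. By Markov's inequality and a union bound, $\mathbb P(E_N^c)\le e^{-r}$.

**Step 2: a fixed parameter.** Fix $\theta\in\Theta_N(M)$, and write $h=h_\theta$, $g=h_{\pi(\theta)}$ and $u=h-g$. Since $\xi(h)=\xi(g)+\xi(u)$ and $Q(g)\le2Q(h)+2Q(u)$,
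$$L(h)\le\big[\xi(g)-\tfrac18Q(g)\big]+\big[\xi(u)-Q(u)\big]+\big[\tfrac54Q(u)-\tfrac14Q(h)\big].$$
On $E_N$, the first bracket is at most $8(C_1+1)r$. By (3.2), the exponential of the second has conditional expectation at most one given $Z$. The third depends on $Z$ alone. Therefore
$$\mathbb E\big[\mathbf 1_{E_N}e^{L(h)}\big]\le e^{8(C_1+1)r}\prod_{i\le N}\mathbb Ee^{x_i-y_i},\qquad x_i=\frac{5|u(Z_i)|^2}{4s_i^2},\quad y_i=\frac{|h(Z_i)|^2}{4s_i^2}.$$
By (5.1), $x_i$ and $y_i$ lie in $[0,T]$, where $T=5C_1^2/s_0^2$. For $x,y\in[0,T]$,
$$e^{x-y}=e^{-y}+e^{-y}(e^x-1)\le1-e^{-T}y+e^Tx .$$
Taking expectations and using $1+t\le e^t$, we obtain
$$\mathbb E\big[\mathbf 1_{E_N}e^{L(h)}\big]\le\exp\Big(8(C_1+1)r+\frac{5e^T}{4s_0^2}N\|u\|_2^2-\frac{e^{-T}}{4s_\infty^2}N\|h\|_2^2\Big). \tag{5.2}$$

**Step 3: integration.** Let $\rho>C_1$ and $F_N=\{\theta\in\Theta_N(M):d_{\mathcal G}(\theta,\theta_0)>\rho\delta_N\}$. On $F_N$, (5.1) gives $N\|u\|_2^2\le C_1^2r$ and $N\|h\|_2^2\ge(\rho-C_1)^2r$. For $\rho$ large enough, (5.2) is therefore at most $e^{-(c+1)r}$ throughout $F_N$. By Tonelli's theorem and Markov's inequality,
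$$\mathbb P\big(I_N(F_N)>e^{-cr}\big)\le\mathbb P(E_N^c)+e^{cr}\,\mathbb E\big[\mathbf 1_{E_N}I_N(F_N)\big]\le2e^{-r}.\qquad\square$$

### 5.4 Proof of Theorem 3.8

It suffices to find $D>0$ and $b'>b$ such that w.h.p.
$$I_N(\Theta)\ge e^{-Dr}\qquad\text{and}\qquad I_N(\Theta_N(M)^c)\le e^{-(D+b')r}. \tag{5.3}$$
Indeed, choose $\rho$ from Proposition 3.7 with $c=D+b'$. Then w.h.p. the complement of the set in (3.3) has surrogate posterior mass at most $2e^{-b'r}<e^{-br}$.

**Proof of i).** On $B_N(1)$, Conditions 2.1 and 3.2 give $\|h_\theta\|_\infty\le C$ and $\|h_\theta\|_2\le C\delta_N$. Lemma 3.4 i) and Proposition 3.5 yield the first bound in (5.3), with $D$ independent of $M$ and $b$. By Proposition 3.6, w.h.p.
$$I_N(\Theta_N(M)^c)\le e^{K_0r}\,\Pi_N(\Theta_N(M)^c).$$
Lemma 3.4 ii) now yields the second bound, with $b'=b+1$, for all large $M$.

**Proof of ii).** Put $w=h_{\theta_0}$, so that $\|w\|_\infty=o(\delta_N)$. On the set in (3.4), $\|h_\theta\|_\infty$ is bounded and $\|h_\theta\|_2\le\frac54\delta_N$. Since $\frac12(\frac54)^2<1$, Proposition 3.5 gives the first bound in (5.3) with $D=A+s_0^{-2}$.

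Choose $b'\in(b,c_6-D)$ and let $\epsilon=(c_6-D-b')/2$. By (3.1),
$$I_N(\Theta_N(M)^c)=e^{L(w)}\int_{\Theta_N(M)^c}e^{\tilde\ell_N(\theta)-\tilde\ell_N(\theta_0)}\,d\Pi_N(\theta).$$
By (3.2) with $\lambda=2$, we have $\mathbb Ee^{L(w)}\le\mathbb Ee^{Q(w)/2}=e^{o(r)}$. Markov's inequality and (3.5) show that w.h.p. the two factors are at most $e^{\epsilon r}$ and $e^{-(c_6-\epsilon)r}$. This is the second bound in (5.3). $\square$

### 5.5 Proof of Corollary 3.10

The first claim follows by inclusion of sets. For the second, apply Proposition 3.6 to $\phi(\theta)=\|\theta-\theta_0\|_{L^2}^2$, whose prior integral is bounded in $N$. With $D$ from the proof of Theorem 3.8 i), w.h.p.
$$\int\|\theta-\theta_0\|_{L^2}^2\,d\widetilde\Pi_N(\theta\mid D_N)\le Ce^{(K_0+D)r}.$$
Take $b=K_0+D+2$. Split the posterior integral of $\|\theta-\theta_0\|_{L^2}$ over the set in (3.3) and its complement, and use the Cauchy–Schwarz inequality on the complement. This gives, w.h.p.,
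$$\|\bar\theta_N-\theta_0\|_{L^2}\le C(M)(\rho\delta_N)^\tau+Ce^{-r}.$$
Since $r\ge\delta_N^{-p}$, the last term is $o(\delta_N^\tau)$. $\square$

## Appendix A: Prior estimates

We use the following classical facts about a centred Gaussian Borel measure $\gamma$ on a separable Banach space $(E,\|\cdot\|)$ with RKHS $H$. Here $E$ will be the completion of $\mathscr R$, or $(H^\kappa)^*$. For (G1)–(G3), see Giné and Nickl (2021, Chapter 2).

- **(G1) Fernique.** $\int e^{\mu\|x\|^2}d\gamma(x)<\infty$ for some $\mu>0$.
- **(G2) Cameron–Martin.** $\gamma(h+B)\ge e^{-\|h\|_H^2/2}\gamma(B)$ for $h\in H$ and symmetric Borel sets $B$.
- **(G3) Borell.** $\gamma(B+H(t))\ge\Phi(\Phi^{-1}(\gamma(B))+t)$ for closed $B$ and $t\geq0$, where $\Phi$ is the standard normal distribution function.
- **(G4) Gaussian correlation** (Royen, 2014; Nickl, 2023, Theorem B.1.2). $\gamma(B\cap B')\ge\gamma(B)\gamma(B')$ for closed symmetric convex sets $B,B'$.
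- **(G5) Small balls** (Li and Linde, 1999, Theorem 1.2). Suppose the covering numbers satisfy $\log N(H(1),\|\cdot\|,t)=O(t^{-p})$ as $t\to0$, where $0<p<2$. Then $-\log\gamma(\|x\|\le t)=O(t^{-2p/(2-p)})$.

We also need the Sobolev entropy bound
$$\log N(\mathscr H(1),\|\cdot\|_*,t)=O(t^{-p})\qquad\text{as }t\to0. \tag{A.1}$$
To recall its proof, the embedding $\iota_s:H^s\to L^2$ has entropy numbers $e_j(\iota_s)=O(j^{-s/d})$ (Edmunds and Triebel, 1996, Chapter 3). Entropy numbers are submultiplicative, and an operator between Hilbert spaces has the same entropy numbers as its adjoint. The embedding $H^\alpha\to(H^\kappa)^*$ is $\iota_\kappa^*\iota_\alpha$, and
$$e_{2j-1}(\iota_\kappa^*\iota_\alpha)\le e_j(\iota_\kappa)\,e_j(\iota_\alpha)=O(j^{-1/p}).$$
This gives (A.1).

**Proof of Lemma 3.4.** The RKHS norm of $\Pi_N$ is $\sqrt r\,\|\cdot\|_{\mathscr H}$. Since $\delta_N\sqrt r\ge\delta_N^{1-p/2}$, (A.1) and (G5) give, for each $k>0$, a constant $a_k$ with
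$$\Pi_N(\|\theta\|_*\le k\delta_N)\ge\Pi'\big(\|\theta\|_*\le k\delta_N^{1-p/2}\big)\ge e^{-a_k\delta_N^{-p}}\ge e^{-a_kr}. \tag{A.2}$$
By (G1), $F=\int e^{\mu\|\theta\|_{\mathscr R}^2}d\Pi'$ is finite for some $\mu>0$. Hence
$$\Pi_N(\|\theta\|_{\mathscr R}>M)\le Fe^{-\mu M^2r}. \tag{A.3}$$

i) By (G2), (G4), (A.2) and (A.3),
$$\Pi_N(B_N(k))\ge e^{-r\|\theta_0\|_{\mathscr H}^2/2}\,e^{-a_kr}\,(1-Fe^{-\mu r}).$$

ii) Let $B=\{\|\theta\|_*\le\delta_N\}$ and $M\ge\max(1,\sqrt{2a_1})$. Then $\Theta_N(M)$ contains $(B+\mathscr H(M))\cap\mathscr R(M)$. As $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$, (A.2) implies $\Phi^{-1}(\Pi_N(B))\ge-\sqrt{2a_1r}$. So (G3) and (A.3) give
$$\Pi_N(\Theta_N(M)^c)\le e^{-(M-\sqrt{2a_1})^2r/2}+Fe^{-\mu M^2r},$$
which is at most $e^{-cr}$ for $M$ large.

iii) By (A.1), $\mathscr H(M)$ is covered by at most $e^{C\delta_N^{-p}}\le e^{Cr}$ balls of $\|\cdot\|_*$-radius $\delta_N$. The concentric balls of radius $(M+1)\delta_N$ cover $\Theta_N(M)$. They induce a measurable partition of $\Theta_N(M)$ into at most $e^{Cr}$ cells of diameter at most $2(M+1)\delta_N$. Let $\pi$ map each non-empty cell to one of its points. $\square$

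## Appendix B: The constants $A$ and $c_6$

**Lemma B.1.** Under the hypotheses in Remark 3.3, there are $U$ and $A$ satisfying (3.4). For every $c_6>0$, (3.5) holds for all sufficiently large $M$.

**Proof.** Put $u=\widetilde{\mathcal G}(\theta)-\widetilde{\mathcal G}(\theta_0)$ and $w=h_{\theta_0}$. On $B_N(k)$, the norm $\|\widetilde{\mathcal G}(\theta)\|_\infty$ is bounded and $\|u\|_2\le Ck\delta_N+O(\delta_N^2)$, with $C$ independent of $k$. Taking $k=1/(2C)$ in Lemma 3.4 i) proves (3.4).

By (3.1) and the Cauchy–Schwarz inequality,
$$\tilde\ell_N(\theta)-\tilde\ell_N(\theta_0)=L(u+w)-L(w)\le\xi(u)-\tfrac12Q(u)+\sqrt{Q(u)Q(w)} .$$
By [MM], $Q(u)\le CN(1+\|\theta\|_{\mathscr R}^{2\gamma_B})$ and $Q(w)\le CNC_{\rm model}^2\delta_N^4$. Apply (3.2) with $\lambda=1$ in case (a) of [NM], and with $\lambda=1+C_{\rm noise}\delta_N^2$ in case (b), where $\gamma_B\le1$. In both cases,
$$\mathbb Ee^{\tilde\ell_N(\theta)-\tilde\ell_N(\theta_0)}\le\mathbb Ee^{\frac{\lambda-1}2Q(u)+\sqrt{Q(u)Q(w)}}\le e^{\epsilon r(1+\|\theta\|_{\mathscr R}^2)},$$
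where $\epsilon=C(C_{\rm noise}+C_{\rm model})$ does not depend on $M$. For small enough $C_{\rm noise}$ and $C_{\rm model}$, we have $2\epsilon\le\mu$, and hence $\int e^{2\epsilon r\|\theta\|_{\mathscr R}^2}d\Pi_N\le F$. By the Cauchy–Schwarz inequality, the left side of (3.5) is at most
$$e^{\epsilon r}\big(F\,\Pi_N(\Theta_N(M)^c)\big)^{1/2}.$$
Lemma 3.4 ii) completes the proof. $\square$
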